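\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title{Generic selection of quasistatic evolutions by singularly perturbed gradient flows: transversality through the load}
\author{Claude}
\date{Autonomous unpublished manuscript}

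\begin{document}
\maketitle

\begin{abstract}
We study the limit as $\eps\to0$ of the system $\eps\dot u=\Delta u-\nabla W(u)+\ell(t)$, and of its minimizing movement scheme with time step $\tau$, in space dimension at most three. The potential $W$ is a fixed polynomial, for instance of Allen--Cahn, Ginzburg--Landau or Landau--de Gennes type. For open and dense sets of loads and initial data, the whole family converges, at rate $\eps$ away from finitely many times. The limit is the unique Balanced Viscosity solution and consists of nondegenerate local minimizers. The scheme has this same limit whenever $\eps/\tau$ stays above a finite threshold. The main ingredient is a transversality theorem for connecting orbits in which only the load is perturbed. It also shows that the autonomous system is Morse--Smale for a generic forcing term.
\end{abstract}

\noindent{\bf Keywords:} gradient flow, singular perturbations, Balanced Viscosity solutions, minimizing movement, generic transversality, Morse--Smale property

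\section{Introduction}

The subject of this paper is the behavior, as $\eps\to0$, of the system
\begin{equation}\label{flow}
\eps\dot u_\eps=\Delta u_\eps-\nabla W(u_\eps)+\ell(t)\ \text{ in }\Omega,\qquad u_\eps=0\ \text{ on }\partial\Omega,\qquad u_\eps(0)=u^0,
\end{equation}
where $\Omega\subset\R^d$, $d\le3$, and $u_\eps$ takes values in $\R^m$. This is the singularly perturbed $L^2$-gradient flow of the possibly nonconvex energy
\begin{equation}\label{energy}
F(t,u)=\int_\Omega\Bigl(\frac12|\nabla_xu|^2+W(u)-\ell(t)\cdot u\Bigr)\,dx.
\end{equation}
Together with it we consider the minimizing movement scheme
\begin{equation}\label{scheme}
u^k\in\mathop{\rm argmin}_v\Bigl\{F(t^k,v)+\frac{\eps}{2\tau}\|v-u^{k-1}\|_{L^2}^2\Bigr\},\qquad t^k=k\tau,\quad k=1,\dots,\lfloor T/\tau\rfloor.
\end{equation}

\noindent{\bf Motivation.} A nonconvex energy has many curves of critical points, and the purpose of a vanishing viscosity is to single out one of them. Scilla and Solombrino \cite{SS} analyze \eqref{scheme} in finite dimension as such a selection criterion. They describe the expected limit as a curve resting in the wells of the energy, ask whether a time step of order $\eps$ is acceptable, and point to \eqref{energy} as the model problem in infinite dimension. This program raises three questions.
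\begin{enumerate}
\item[(Q1)] Does the limit exist without passing to subsequences, and is it characterized by the limit problem?
\item[(Q2)] Does it consist of local minimizers, rather than just critical points?
\item[(Q3)] Does the scheme with $\tau\sim\eps$ select the same evolution as the flow?
\end{enumerate}
Positive answers cannot be expected for all data. At a symmetry-breaking bifurcation the limit problem has several solutions, and the viscous ones may follow an unstable branch for a positive time \cite{SSdelay}. One must therefore ask what happens for generic data. The potential $W$ is dictated by the material, so the datum which it is natural to vary is the load.

\medskip
\noindent{\bf Earlier results.} For finite dimensional energies with isolated critical points, Agostiniani and Rossi \cite{AR} proved convergence along subsequences. Under further mild assumptions the limits are \emph{Balanced Viscosity solutions}: curves of critical points which dissipate energy only at jumps, along chains of heteroclinic orbits of the frozen gradient flow. In \cite{SS} the same is shown for the scheme when $\eps/\tau\to\infty$, and an energy balance with a discrete jump cost is found for finite ratios. A different construction, in metric spaces, is given in \cite{AFKS}. The theory was recently extended to Hilbert spaces by Agostiniani, Rossi and Savar\'e \cite{ARS26}. For smooth Fredholm energies, they show that a generic linear perturbation gives subsequential convergence to Balanced Viscosity solutions. These existence theorems yield neither uniqueness nor local minimality after a jump.

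Zanini \cite{Za} does obtain both, in finite dimension, under two hypotheses. The first is that degenerate critical points are folds, which can be arranged by linear and quadratic perturbations \cite{ARS15}. The second is global: the orbit that leaves a fold must end at a nondegenerate minimum and not at a saddle. This is a transversality property of connecting orbits. Such properties are classically obtained by modifying the vector field near a point of the orbit \cite{Sm61,PT}, which a load cannot do.

The same limitation appears in the theory of parabolic equations. Equilibria are hyperbolic for a generic forcing term \cite{BV}. For a scalar equation, transversality of connecting orbits is automatic if $d=1$ \cite{He85,An} and may fail in higher dimension \cite{Po}. Brunovsk\'y and Pol\'a\v cik \cite{BP} proved that it is generic when the whole scalar nonlinearity $f(x,u)$ is varied; see also \cite{BJR}. To our knowledge, the corresponding statement for a fixed nonlinearity and a generic forcing term has not been proved, even for the Allen--Cahn equation in the plane.

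\medskip
\noindent{\bf Description of the results.} We take for $W$ a polynomial of even degree $N\ge4$. Its leading form may be any positive multiple of $|u|^N$, or almost any form with positive definite Hessian away from the origin. The lower order terms are arbitrary, and $W$ is never perturbed.

Theorems \ref{thm:loads} and \ref{thm:main} answer (Q1)--(Q3) for an open and dense set of loads in $C^1([0,T];L^2)$ and, for each of these, an open and dense set of initial data. There is exactly one Balanced Viscosity solution $u$. It has a finite jump set $J$, and outside $J$ it is a nondegenerate local minimizer of $F(t,\cdot)$. Moreover, there is $\lambda_*<\infty$ such that, for every compact $K\subset(0,T]\setminus J$,
\[
\|u_\eps(t)-u(t)\|_{L^2}+\|u^{\lfloor t/\tau\rfloor}-u(t)\|_{L^2}\le C_K\,\eps\qquad\text{whenever }t\in K,\ \ \eps/\tau\ge\lambda_*.
\]
Any $C^2$ load becomes a good one after adding a generic time-independent term, that is, a linear perturbation of the energy as in \cite{ARS26}. When $m=1$ the maximum principle helps to locate the end of a jump; for systems this tool is not available.

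Theorem \ref{thm:MS} is the autonomous counterpart: the system $\dot u=\Delta u-\nabla W(u)+g$ is Morse--Smale for a residual set of $g\in L^2$.

Let us explain the proof. A connecting orbit $\gamma$ is nontransversal when the adjoint of its linearized equation has a decaying solution $\psi\ne0$. A perturbation $q(x)$ of the load breaks the connection to first order only if $\iint\psi(s,x)\cdot q(x)\,ds\,dx\ne0$. Since $q$ is constant in the fast time $s$, the usual argument stops when $\int\psi\,ds=0$. We do not try to exclude this identity. We show that it holds only for a set of loads of infinite codimension. For a polynomial $G$ on $\R^m$, consider the moment
\[
M_G(x)=\int\psi(s,x)\cdot\nabla G(\gamma(s,x))\,ds.
\]
The identity says that $M_G=0$ for linear $G$. The key step, Lemma \ref{lem:key}, is an alternative. Either the equation $M_G=0$ imposes infinitely many independent conditions on the load, or the moments of
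\[
\partial_iG\qquad\text{and}\qquad\nabla G\cdot\nabla\partial_iW
\]
vanish too. The second operation raises the degree, so repeated use of the alternative reaches all polynomials. But the moments cannot all vanish unless $\psi=0$ (Lemma \ref{lem:moments}).

Several ideas are borrowed. The use of infinite rank in place of surjectivity, and its verification by rapidly oscillating test functions, are due to Henry \cite{He05}. The generation of new directions through the nonlinearity is inspired by the saturation method in control theory \cite{AS}. The functional formulation of transversality, and the study of $\psi$ near the end of the orbit in Lemma \ref{lem:moments}, follow the approach of \cite{BP} to scalar equations. The limit curve is built as in \cite{Za}.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec:prel} contains the assumptions and the functional setting. In Section \ref{sec:obs} we prove that the obstruction just described has infinite codimension. Section \ref{sec:gen} derives the genericity theorems, and Section \ref{sec:conv} is devoted to the convergence of \eqref{flow} and \eqref{scheme}.

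\section{Preliminaries and assumptions on the energy}\label{sec:prel}

Throughout, $\Omega\subset\R^d$, $d\le3$, is a bounded connected open set with smooth boundary, and $m\ge1$. We set
\[
X=L^2(\Omega;\R^m),\qquad V=H^1_0(\Omega;\R^m),\qquad D=H^2(\Omega;\R^m)\cap V,
\]
and write $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and the product of $X$. Since $d\le3$, the space $H^2$ is an algebra contained in $C^{0,1/2}(\overline\Omega)$, and its elements are bounded multipliers on $H^1_0$ and on $H^{-1}$. For functions on $\R^m$, the symbols $\nabla$, $D^j$ and $\partial_a$ denote the gradient, the $j$-th differential and the derivative along $a\in\R^m$. The spatial gradient is $\nabla_x$.

\subsection{Assumptions on the energy}

Let $\HH_k$ be the space of homogeneous polynomials of degree $k$ on $\R^m$. The following hypotheses are in force in the whole paper.
\begin{enumerate}
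\item[{\bf(W0)}] $W$ is a polynomial of even degree $N\ge4$, with leading form $W_N\in\HH_N$.
\item[{\bf(W1)}] $D^2W_N(u)$ is positive definite for $u\ne0$.
\item[{\bf(W2)}] For every $k\ge1$, the partial derivatives of order $N-4$ of the polynomials $\nabla G\cdot\nabla\partial_aW_N$, with $G\in\HH_k$ and $a\in\R^m$, span $\HH_{k+1}$.
\end{enumerate}

\begin{lem}
Condition {\bf(W2)} holds for $W_N=c|u|^N$, $c>0$, and for Lebesgue almost every $W_N\in\HH_N$.
\end{lem}

\begin{proof}
If $W_N=|u|^N/N$ and $G\in\HH_k$, then
\[
\nabla G\cdot\nabla\partial_iW_N=|u|^{N-4}\bigl(\alpha u_iG+|u|^2\partial_iG\bigr),\qquad\alpha=(N-2)k.
\]
We use the Fischer product on polynomials, for which $\partial_i$ is the adjoint of multiplication by $u_i$. If $Q\in\HH_{k+1}$ is orthogonal to all the brackets, then $\alpha\partial_iQ+u_i\Delta Q=0$ for every $i$. Taking the divergence gives $(\alpha+m+k-1)\Delta Q=0$, hence $\nabla Q=0$ and $Q=0$. So the brackets span $\HH_{k+1}$. The map $Q\mapsto\Delta^{(N-4)/2}(|u|^{N-4}Q)$ is positive definite on $\HH_{k+1}$, hence onto, and {\bf(W2)} follows.

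For general $W_N$ and fixed $k$, the condition says that a matrix depending linearly on $W_N$ has full rank. By the case just treated, it fails only on a proper algebraic subset of $\HH_N$.
\end{proof}

In particular, the assumptions cover $W(u)=\frac14(|u|^2-1)^2$ for every $m$, and the quartic Landau--de Gennes potential. Condition {\bf(W2)} is used only through the next lemma. Let $\cG$ be the smallest set of polynomials which contains the coordinates $u_1,\dots,u_m$ and is closed under the operations
\begin{equation}\label{ops}
G\mapsto\partial_iG,\qquad G\mapsto\nabla G\cdot\nabla\partial_iW,\qquad i=1,\dots,m.
\end{equation}

\begin{lem}\label{lem:span}
The countable set $\cG$ spans the space of all polynomials. Moreover, $\partial_a\partial_bW_N\ne0$ whenever $a,b\ne0$.
\end{lem}

\begin{proof}
The span is closed under \eqref{ops} and contains the affine functions. Suppose that it contains all polynomials of degree at most $k$. Replacing $W_N$ by $W$ changes the derivatives in {\bf(W2)} only by such polynomials, so the span contains $\HH_{k+1}$. This proves the first assertion. For $k=1$, {\bf(W2)} says that the derivatives of order $N-2$ of $W_N$ span $\HH_2$. If $\partial_a\partial_bW_N=0$, then $\partial_a\partial_b$ annihilates $\HH_2$, which forces $a=0$ or $b=0$.
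\end{proof}

\subsection{Equilibria and connecting orbits}

For $u\in D$ put
\[
A(u)=-\Delta u+\nabla W(u),\qquad L_u=-\Delta+D^2W(u).
\]
By {\bf(W1)}, $D^2W\ge-\Lambda$ for some $\Lambda\ge0$, and $\nabla W(u)\cdot u$ is bounded below. Therefore
\begin{equation}\label{mono}
\langle A(u)-A(v),u-v\rangle\ge-\Lambda\|u-v\|^2,\qquad\|u\|_D\le C(1+\|A(u)\|),
\end{equation}
where the second bound follows by testing with $u$ and $-\Delta u$. Thus $A:D\to X$ is a smooth proper Fredholm map of index zero.

Given $g\in X$, the \emph{frozen flow} is
\begin{equation}\label{frozen}
\gamma'(s)+A(\gamma(s))=g.
\end{equation}
An \emph{equilibrium} for $g$ is a solution $e$ of $A(e)=g$, and $i(e)$ is the number of negative eigenvalues of $L_e$. We call $e$ \emph{nondegenerate} if $\ker L_e=\{0\}$, and \emph{stable} if in addition $i(e)=0$. Stable equilibria are the nondegenerate local minimizers of the energy. We call $e$ a \emph{fold} if $\ker L_e$ is spanned by a unit vector $\varphi$ and
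\[
c(e):=\int_\Omega D^3W(e)[\varphi,\varphi,\varphi]\,dx\ne0.
\]
A fold is \emph{semistable} if $i(e)=0$. A \emph{connecting orbit} is a nonconstant solution of \eqref{frozen} on $\R$ which tends in $D$ to equilibria $e_\pm$ as $s\to\pm\infty$. These are distinct, since the energy decreases. We recall four classical facts.

\begin{enumerate}
\item[(E1)] Equation \eqref{frozen} generates a smooth gradient semiflow on $D$. Its forward orbits and its bounded entire solutions are relatively compact, and their limit sets are connected sets of equilibria. Entire solutions are real analytic in $s$ with values in $D$, and so are entire solutions of the linearized equation and of its adjoint. See \cite[Chapters 3--4]{He81}; after subtracting an equilibrium, the nonlinearity is a polynomial map from $D$ to $D$.
\item[(E2)] An eigenfunction of $L_e$, or the difference of two distinct equilibria for the same $g$, satisfies $|\Delta z|\le C|z|$. By unique continuation \cite{Ar}, it is nonzero on a dense open subset of $\Omega$.
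\item[(E3)] Near a fold $e$, the map $A$ sends its singular set, which consists of folds, diffeomorphically onto a smooth hypersurface $\cP\subset X$. We denote the inverse by $g\mapsto e(g)$ and call $\cP$ a \emph{fold hypersurface}. Its normal at $g$ is the vector $\varphi(g)$ spanning $\ker L_{e(g)}$. There are two equilibria near $e$ for $g$ on one side of $\cP$, and none for $g$ on the other side \cite[Chapter 3]{AP}.
\item[(E4)] Convergence to a nondegenerate equilibrium $e$ is exponential, together with the time derivatives, at any rate below the distance from $0$ to the spectrum of $L_e$. No connecting orbit starts at a stable equilibrium. If $\gamma$ starts at a nondegenerate $e_-$, then
\begin{equation}\label{direction}
\gamma'(s)/\|\gamma'(s)\|\ \text{ converges in $D$, as $s\to-\infty$, to an eigenfunction of }L_{e_-}.
\end{equation}
Indeed, on the finite dimensional unstable manifold \cite[Section 5.2]{He81} the flow has a positive definite symmetric linear part, so each nonconstant solution is asymptotic to an exponential times an eigenvector \cite[Chapter X]{Ha}.
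\end{enumerate}

Below, $C^2_b$ denotes functions with bounded continuous derivatives up to order two.

\begin{lem}\label{lem:out}
Let $\cP$ be a small fold hypersurface associated with a semistable fold. For $g\in\cP$ there is, up to time shifts, exactly one nonconstant solution $\gamma_g$ of \eqref{frozen} tending to $e(g)$ as $s\to-\infty$. It satisfies \eqref{direction}, and $s^2\|\gamma_g'(s)\|$ has a positive limit as $s\to-\infty$. The shifts can be chosen so that $g\mapsto\gamma_g$ is of class $C^1$ with values in $C^2_b((-\infty,0];D)$.
\end{lem}

\begin{proof}
There is no unstable spectrum. By the center manifold theorem with parameters \cite[Chapter 6]{He81}, the solutions which stay near the fold for all $s\le0$ lie on a curve $y\mapsto\Phi(y,g)\in D$. The map $\Phi$ has any prescribed finite smoothness, $\Phi(0,g)=e(g)$, and $\partial_y\Phi(0,g)$ spans $\ker L_{e(g)}$. Since $c(e)\ne0$, the reduced equation is $y'=y^2\kappa(y,g)$, with $\kappa>0$ for a suitable orientation. This gives all the assertions but the last one.

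Fix the shift by requiring $y(0)=y_0>0$. Differentiating $-s=\int_y^{y_0}r^{-2}\kappa(r,g)^{-1}dr$, we get
\[
\partial_gy=\Theta(y,g):=y^2\kappa(y,g)\int_y^{y_0}r^{-2}\,\partial_g(\kappa^{-1})(r,g)\,dr.
\]
The function $\Theta$ and its first derivatives are bounded for $0<y\le y_0$. Hence $\partial_gy$ and $\partial^2_gy$ are bounded uniformly in $s\le0$, and $g\mapsto y$ is $C^1$ for the supremum norm. It remains to note that $\gamma_g,\gamma_g',\gamma_g''$ are $C^2$ functions of $(y,g)$.
\end{proof}

We call $\gamma_g$ the \emph{outgoing orbit} of the fold. A connecting orbit with $e_+$ nondegenerate is of \emph{type I} if $e_-$ is nondegenerate, and of \emph{type II} if $e_-$ is a semistable fold. Along such an orbit we set
\[
\cL=\partial_s+L_{\gamma(s)},\qquad\cL^*=-\partial_s+L_{\gamma(s)}.
\]
We use two pairs of spaces,
\[
\begin{array}{ll}
\cX=H^1(\R;D)\cap H^2(\R;X),\quad&\cY=H^1(\R;X),\\[2pt]
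\cV=L^2(\R;V)\cap H^1(\R;V^*),\quad&\cZ=L^2(\R;V^*).
\end{array}
\]
A subscript $\delta$ denotes the functions $w$ such that $(\cosh s)^\delta w$ belongs to the space. Choose $\beta>0$ so that no eigenvalue of $L_{e_\pm}$ has modulus in $(0,3\beta]$.

The spectral flow theorem \cite{RS}, applied after conjugation with the weight, and parabolic regularity give the following for $0<|\delta|\le2\beta$. The operators $\cL$ and $\cL^*$ are Fredholm from $\cX_\delta$ to $\cY_\delta$ and from $\cV_\delta$ to $\cZ_\delta$. Their kernels do not depend on the pair of spaces. The range of each of them, with weight $\delta$, is the annihilator of the kernel of the other, with weight $-\delta$. The index of $\cL$ is $i(e_-)-i(e_+)$ if $\delta>0$, and is larger by $\dim\ker L_{e_-}$ if $\delta<0$.

\begin{lem}\label{lem:coker}
The kernels of $\cL^*$ in $\cX_{-\beta}$, $\cX_\beta$ and $\cX_{2\beta}$ coincide.
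\end{lem}

\begin{proof}
When $\delta$ passes from $\beta$ to $-2\beta$, the kernel of $\cL$ can only grow. For type I the index does not change. For type II it increases by one, and the kernel grows strictly, since $\gamma'\in\cX_{-2\beta}\setminus\cX_\beta$. In both cases the dimension of the cokernel does not decrease. So the kernel of $\cL^*$ in $\cX_{2\beta}$ has at least the dimension of its kernel in the larger space $\cX_{-\beta}$.
\end{proof}

Next we describe connecting orbits as zeros of a map. A \emph{chart} consists of a manifold $\cP\subset X$, smooth families of distinct equilibria $e_\pm(g)$ for $g\in\cP$, and a number $\beta$ as above which is valid for all $g\in\cP$. In a chart of type I, $\cP$ is open and $e_\pm(g)$ are nondegenerate. In a chart of type II, $\cP$ is as in Lemma \ref{lem:out}, $e_-(g)$ is the fold and $e_+(g)$ is nondegenerate. Let $\vartheta$ be smooth, with $\vartheta=0$ for $s\le-1$ and $\vartheta=1$ for $s\ge-1/2$. Put
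\[
\Gamma(g)=(1-\vartheta)e_-(g)+\vartheta e_+(g)\ \text{ (type I)},\qquad\Gamma(g)=(1-\vartheta)\gamma_g+\vartheta e_+(g)\ \text{ (type II)}.
\]
Since $\Gamma(g)$ solves \eqref{frozen} outside $[-1,0]$, the formula
\[
\cE(g,w)=\gamma'+A(\gamma)-g,\qquad\gamma=\Gamma(g)+w,
\]
defines a map $\cE:\cP\times\cX_\beta\to\cY_\beta$. It is smooth for type I and $C^1$ for type II. Its zeros are connecting orbits, and at a zero
\begin{equation}\label{DE}
D_w\cE=\cL,\qquad D_g\cE\,q=\cL(D\Gamma(g)q)-q.
\end{equation}
By separability we can fix countably many charts such that every orbit of type I or II is, up to a time shift, a zero of one of the maps $\cE$.

\subsection{Sets of positive codimension}

All manifolds below are separable Banach manifolds. The Sard--Smale theorem \cite{Sm65} states that the critical values of a $C^r$ Fredholm map form a meagre set if $r>\max\{0,\text{index}\}$.

We say that $\mathcal B\subset X$ has \emph{codimension at least $k$} if it is covered by the images of countably many $C^1$ Fredholm maps of index at most $-k$. If this holds for all $k$, it has \emph{infinite codimension}. Both notions are stable under countable unions. A set of codimension at least $1$ is meagre. If $\mathcal B$ has codimension at least $2$ and $\ell\in C^1([0,T];X)$, then
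\begin{equation}\label{avoid}
\{p\in X:\ \ell(t)+p\in\mathcal B\text{ for some }t\}\quad\text{is meagre},
\end{equation}
because $(t,y)\mapsto\Psi(y)-\ell(t)$ has negative index when $\Psi$ has index at most $-2$. The next lemma is a form of Henry's transversality theorem \cite[Chapter 5]{He05}.

\begin{lem}\label{lem:rank}
Let $\cP\subset X$ be a submanifold of finite codimension, $O$ an open subset of a separable Hilbert space, and $Z$ a Hilbert space. Let $\cF:\cP\times O\to Z$ and $\cM:\cP\times O\to L^2(\Omega)$ be $C^1$. Let $S$ be the set of common zeros $(g,y)$ of $\cF$ and $\cM$ at which $D_y\cF$ is Fredholm and the restriction of $D\cM$ to $\ker D\cF$ has infinite rank. Then the projection of $S$ to $X$ has infinite codimension.
\end{lem}

\begin{proof}
Fix a point of $S$, and let $\pi$ be the orthogonal projection onto the range of $D\cF$ there, which is closed. Near this point, $\{\pi\cF=0\}$ is a $C^1$ manifold, with tangent space $\ker D\cF$ at the point. The projection of $\ker D\cF$ to $X$ has kernel $\ker D_y\cF$, and its range
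\begin{equation}\label{range}
\{q\in T_g\cP:\ D_g\cF\,q\in\operatorname{ran}D_y\cF\}
\end{equation}
has finite codimension. So the projection of the manifold to $X$ is locally Fredholm, of some index $i$. For any $r$ we can choose $r$ bounded linear functionals of $\cM$ whose differentials are independent on $\ker D\cF$. Their zero set is a submanifold which contains $S$ near the point, and on which the projection has index $i-r$. Countably many of these neighborhoods cover $S$.
\end{proof}

\section{Obstructions to transversality}\label{sec:obs}

It is convenient to treat orbits and equilibria together. We use time sets $I$ made of at most one copy of $\R$, with Lebesgue measure, and of isolated points, each with unit mass. At an isolated point we put $\partial_s=0$, so that $\cL=\cL^*=L_\gamma$, and the spaces $\cV_\delta$, $\cZ_\delta$ get a factor $V$, $V^*$ respectively. The operators $\cL$ and $\cL^*$ remain Fredholm.

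\begin{defn}
An \emph{obstruction} for $g\in X$ is a pair of functions $\gamma,\psi:I\to D$ with
\[
\psi\not\equiv0,\qquad\cL^*\psi=0,\qquad\int_I\psi\,ds=0,
\]
of one of the following types:
\begin{enumerate}
\item[(I)] $I=\R$, $\gamma$ is an orbit of type I for $g$, and $\psi\in\cX_\beta$;
\item[(II)] $I=\R\cup\{*\}$, $\gamma|_\R$ is an orbit of type II for $g$, $\psi|_\R\in\cX_\beta$, and $\gamma(*)=e_-$;
\item[(III)] $I$ has two points, at which the values of $\gamma$ are distinct equilibria for $g$.
\end{enumerate}
Its \emph{moment} with respect to a polynomial $G$ is the function
\[
M_G(x)=\int_I\psi(s,x)\cdot\nabla G(\gamma(s,x))\,ds,\qquad M_G\in H^2(\Omega).
\]
\end{defn}

\subsection{The moments cannot all vanish}

\begin{lem}\label{lem:simple}
Let $\gamma$ be a connecting orbit and $z=\gamma-e_-$. For almost every $x\in\Omega$, the analytic function $z(\cdot,x):\R\to\R^m$ either vanishes identically or has only simple zeros.
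\end{lem}

\begin{proof}
We have $\partial_sz=\Delta z-Bz$, where the matrix $B=\int_0^1D^2W(e_-+rz)\,dr$ is smooth in $s$ with values in $C^{0,1/2}(\overline\Omega)$. Put $z_j=\partial_s^jz$. By interior Schauder estimates in $x$, every $z_j$ belongs to $C^2(\R\times\Omega)$.

Fix $k\ge2$. The implicit function theorem, applied to a component of $z_{k-1}$, shows that the zeros of exact order $k$ lie on countably many $C^2$ graphs $s=\sigma(x)$. For one such graph, let $S$ be the set of $x$ at which $z_0=\dots=z_{k-1}=0$ and $z_k\ne0$. Here and below, all functions are evaluated at $(\sigma(x),x)$. We must show that $S$ is null.

The first and second derivatives of a $C^2$ function vanish almost everywhere on its zero set. Apply this to $x\mapsto z_j(\sigma(x),x)$ for $j\le k-1$, and note that $\Delta z_j=z_{j+1}$ on $S$ by the equation. Almost everywhere on $S$ we get
\[
\nabla_xz_j=-z_{j+1}\otimes\nabla_x\sigma,\qquad z_{j+1}(1+\Delta\sigma)+2\nabla_xz_{j+1}\nabla_x\sigma+z_{j+2}|\nabla_x\sigma|^2=0.
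\]
The second identity with $j=k-2$, combined with the first with $j=k-1$, gives $z_k|\nabla_x\sigma|^2=0$. Hence $\nabla_x\sigma=0$, and consequently $\Delta\sigma=0$, almost everywhere on $S$. The second identity with $j=k-1$ now gives $z_k=0$ almost everywhere on $S$. So $S$ is null.
\end{proof}

\begin{lem}\label{lem:moments}
For every obstruction there is a polynomial $G$ with $M_G\ne0$.
\end{lem}

\begin{proof}
Suppose that all moments vanish. For type III, the gradient of a polynomial can be prescribed freely at two distinct points. So $\psi$ vanishes wherever the two equilibria differ, and (E2) gives $\psi\equiv0$, a contradiction.

Consider types I and II, and let $\varphi$ be the limit in \eqref{direction}. Fix a point $x$ such that $\varphi(x)\ne0$, $e_+(x)\ne e_-(x)$, and $z(\cdot,x)=\gamma(\cdot,x)-e_-(x)$ has only simple zeros. Such points are dense by (E2) and Lemma \ref{lem:simple}. For $a\in\R^m$ put
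\[
f(s)=a\cdot z(s,x),\qquad\rho(s)=a\cdot\psi(s,x).
\]
For almost every $a$, the limit of $f$ at $+\infty$ is nonzero and $0$ is a regular value of $f$ on $\R$. On the open set $\{s:z(s,x)\ne0\}$ the latter follows from parametric transversality, since $(s,a)\mapsto a\cdot z(s,x)$ is a submersion there. At the countably many zeros of $z(\cdot,x)$ it follows from their simplicity.

Take such an $a$ with $a\cdot\varphi(x)>0$. Then $f'>0$ near $-\infty$, where $f$ tends to $0$ from above. Moreover $f$ has finitely many zeros in $\R$, all simple. For small $\delta>0$, the set $\{s\in\R:|f(s)|<\delta\}$ therefore consists of a half-line $(-\infty,s_0)$, which $f$ maps diffeomorphically onto $(0,\delta)$, and of finitely many intervals, each mapped onto $(-\delta,\delta)$ by an analytic diffeomorphism.

Choosing $G(u)=(a\cdot u-a\cdot e_-(x))^{j+1}$, we find $\int_I\rho f^j\,ds=0$ for all $j\ge0$. The image of the measure $\rho\,ds$ under $f$ has compact support, so it is zero. Its density on $(-\delta,\delta)\setminus\{0\}$ is the sum of two terms. The first comes from the bounded intervals and is analytic on $(-\delta,\delta)$. The second comes from the half-line: it equals $(\rho/f')\circ f^{-1}$ on $(0,\delta)$ and is zero on $(-\delta,0)$. Thus the first term vanishes on $(-\delta,0)$, hence everywhere, and then so does the second.

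It follows that $\rho=0$ on $(-\infty,s_0)$, and on all of $\R$ by analyticity. Varying $a$, and then $x$, we obtain $\psi|_\R=0$. Since $\int_I\psi\,ds=0$, we conclude that $\psi\equiv0$, a contradiction.
\end{proof}

\subsection{The variation of a moment}

Fix an obstruction. Let $\mathcal S$ be the space of the triples $(q,v,\omega)\in X\times\cV_{-\beta}\times\cV_\beta$ which solve
\begin{equation}\label{lin}
\cL v=q,\qquad\cL^*\omega=-D^3W(\gamma)[\psi,v,\cdot\,]\qquad\text{on }I.
\end{equation}
These are the linearized equations for $(g,\gamma,\psi)$, and $q$ does not depend on $s$. The last right-hand side belongs to $\cZ_\beta$, because $\|\psi(s)\|_D\le Ce^{-2\beta|s|}$ by Lemma \ref{lem:coker}. The corresponding variation of $M_G$ is the linear map $\dot M_G:\mathcal S\to L^2(\Omega)$,
\[
\dot M_G(q,v,\omega)=\int_I\bigl(\omega\cdot\nabla G(\gamma)+D^2G(\gamma)[\psi,v]\bigr)\,ds.
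\]

\begin{lem}\label{lem:key}
If $\dot M_G$ has finite rank, then $M_{\partial_aG}=0$ and $M_{\nabla G\cdot\nabla\partial_aW}=0$ for every $a\in\R^m$.
\end{lem}

\begin{proof}
Put $h=\nabla G(\gamma)$ and $b=D^2W(\gamma)a$. They are bounded in $H^2$ uniformly in $s$, together with their $s$-derivatives. Let $\cR:\cZ_{-\beta}\to\cV_{-\beta}$ be a bounded operator such that $\cL\cR$ is the identity on the range of $\cL$. Then $\cR\cL$ differs from the identity by an operator of finite rank. We write $\iint$ for integrals over $I\times\Omega$.

{\bf Step 1: a bilinear form of finite rank.} Let $\theta,\chi\in C_c^\infty(\Omega)$ be scalar functions, and set
\[
q=-(\Delta\theta)a,\qquad v=\theta a-\cR(\theta b).
\]
Since $\cL(\theta a)=q+\theta b$, we have $\cL v=q$ as soon as $\theta b$ is in the range of $\cL$. Together with the solvability of the second equation in \eqref{lin}, this imposes finitely many linear conditions on $\theta$. When they hold, we get a triple $(q,v,\omega)\in\mathcal S$. Under finitely many linear conditions on $\chi$ we also have $\chi h=\cL\cR(\chi h)$, and then
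\[
\iint\omega\cdot\chi h=\iint\cL^*\omega\cdot\cR(\chi h)=-\iint D^3W(\gamma)[\psi,v,\cR(\chi h)].
\]
For such $\theta$ and $\chi$ we obtain
\begin{equation}\label{form}
\int_\Omega\chi\,\dot M_G(q,v,\omega)\,dx=\int_\Omega\theta\chi\,M_{\partial_aG}\,dx-B(\theta,\chi),
\end{equation}
where
\begin{align*}
B(\theta,\chi)={}&\iint\chi\,D^2G(\gamma)[\psi,\cR(\theta b)]+\iint\theta\,D^3W(\gamma)[\psi,a,\cR(\chi h)]\\
&-\iint D^3W(\gamma)[\psi,\cR(\theta b),\cR(\chi h)].
\end{align*}
The right-hand side of \eqref{form} is a bilinear form on $C_c^\infty(\Omega)$. By hypothesis it has finite rank on a product of two subspaces of finite codimension. Hence it has finite rank.

{\bf Step 2: the principal part.} The maps $\theta\mapsto\cR(\theta b)$ and $\chi\mapsto\cR(\chi h)$ are bounded from $H^{-1}$ to $\cV_{-\beta}$. By the decay of $\psi$ and the multiplier property of $H^2$,
\[
\Bigl\|\int_ID^2G(\gamma)[\psi,y]\,ds\Bigr\|_{H^1_0}+\Bigl\|\int_ID^3W(\gamma)[\psi,a,y]\,ds\Bigr\|_{H^1_0}\le C\|y\|_{\cV_{-\beta}}.
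\]
The last term of $B$ is bounded by the product of the norms of $\cR(\theta b)$ and $\cR(\chi h)$ in $L^2(I;X)$ with weight $-\beta$. Thus
\begin{equation}\label{Bbound}
|B(\theta,\chi)|\le C\|\theta\|_{H^{-1}}\|\chi\|_{H^{-1}}.
\end{equation}
In particular $B$ is a compact form on $L^2(\Omega)$. By Step 1, multiplication by $M_{\partial_aG}$ is then a compact operator on $L^2(\Omega)$, so $M_{\partial_aG}=0$.

{\bf Step 3: the next order.} We now know that $B$ itself has finite rank. By \eqref{Bbound}, $B(\theta_n,\theta_n)\to0$ whenever $\theta_n\rightharpoonup0$ in $H^{-1}$. Given $\eta\in C_c^\infty(\Omega)$, take
\[
\zeta_n(x)=n^{-1}\eta(x)\sin(nx_1),\qquad\theta_n=-\Delta\zeta_n.
\]
Then $\zeta_n\to0$ uniformly and weakly in $H^1_0$, so $\theta_n\rightharpoonup0$ in $H^{-1}$. Moreover,
\[
\cL(\zeta_nb)-\theta_nb=\zeta_n\bigl(\partial_sb+\Delta b+D^2W(\gamma)b\bigr)-2\operatorname{div}_x(\zeta_n\nabla_xb)\to0\quad\text{in }\cZ_{-\beta}.
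\]
Apply $\cR$. Since $\zeta_nb\rightharpoonup0$ in $\cV_{-\beta}$ and $\cR\cL$ is the identity up to finite rank, we get $\cR(\theta_nb)-\zeta_nb\to0$ in $\cV_{-\beta}$. The same holds with $h$ in place of $b$.

By the estimates of Step 2, the last term of $B(\theta_n,\theta_n)$ tends to zero, and the sum of the first two equals $\int_\Omega\theta_n\zeta_nM\,dx+o(1)$, where
\[
M=\int_I\bigl(D^2G(\gamma)[\psi,b]+D^3W(\gamma)[\psi,a,h]\bigr)\,ds=M_{\nabla G\cdot\nabla\partial_aW}.
\]
An integration by parts gives
\[
0=\lim_{n\to\infty}\int_\Omega\bigl(|\nabla_x\zeta_n|^2M+\zeta_n\nabla_x\zeta_n\cdot\nabla_xM\bigr)\,dx=\frac12\int_\Omega\eta^2M\,dx.
\]
As $\eta$ is arbitrary, $M=0$.
\end{proof}

\begin{prop}\label{prop:obs}
The set of $g\in X$ which admit an obstruction has infinite codimension.
\end{prop}

\begin{proof}
We first write the equations for $(\gamma,\psi)$ in the form $\cF(g,y)=0$.
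\begin{itemize}
\item For type I we work in a chart, with $y=(w,\psi)\in\cX_\beta\times\cX_\beta$ and $\cF=(\cE(g,w),\cL^*\psi)$, where $\cL^*$ is computed along $\gamma=\Gamma(g)+w$.
\item For type II we use the same equations and one more unknown $\alpha\in\R$, setting $\gamma(*)=e_-(g)$ and $\psi(*)=\alpha\varphi(g)$.
\item For type III we take $\cP=X$, $y=(e_1,e_2,\psi_1,\psi_2)\in D^4$, and $\cF=(A(e_j)-g,L_{e_j}\psi_j)_{j=1,2}$.
\end{itemize}
This gives countably many systems. In each of them $\cF$ and the moments $M_G$ are $C^1$ functions of $(g,y)$, since $H^2$ is an algebra and the elements of $\cX_\beta$ decay exponentially in $D$. The operator $D_y\cF$ is Fredholm, being triangular with Fredholm diagonal blocks, apart from the variable $\alpha$.

At an obstruction, each element of $\ker D\cF$ induces a variation $(q,v,\omega)\in\mathcal S$, and $DM_G$ acts on it as $\dot M_G$. The vectors $q$ so obtained fill the space \eqref{range}, which has finite codimension in $X$. Also, the elements of $\mathcal S$ with $q=0$ form a finite dimensional space. Hence the induced variations have finite codimension in $\mathcal S$. So if $DM_G$ has finite rank on $\ker D\cF$, then $\dot M_G$ has finite rank.

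We claim that for every obstruction there is $G\in\cG$ such that $M_G=0$ and $DM_G$ has infinite rank on $\ker D\cF$. Otherwise, by Lemma \ref{lem:key}, the set $\{G\in\cG:M_G=0\}$ is closed under the operations \eqref{ops}. It contains the coordinates, because $\int_I\psi\,ds=0$, so it is all of $\cG$. By Lemma \ref{lem:span} all moments vanish, which contradicts Lemma \ref{lem:moments}.

The conclusion follows from Lemma \ref{lem:rank}, applied to each system with $\cM=M_G$, for each $G$ in the countable set $\cG$.
\end{proof}

\section{Generic transversality}\label{sec:gen}

\subsection{Constant loads}

The gradient semiflow \eqref{frozen} is \emph{Morse--Smale} if it has finitely many equilibria, all nondegenerate, and their stable and unstable manifolds intersect transversally. Transversality along a connecting orbit is equivalent to the absence of nonzero bounded solutions of $\cL^*\psi=0$, that is, to the surjectivity of $\cL:\cX_\beta\to\cY_\beta$; see \cite{He85,BP}. Our first main result is the following.

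\begin{thm}\label{thm:MS}
Assume {\bf(W0)}--{\bf(W2)}. For a residual set of $g\in L^2(\Omega;\R^m)$, the system
\[
\partial_su=\Delta u-\nabla W(u)+g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
is Morse--Smale.
\end{thm}

\begin{proof}
If $g$ is a regular value of $A$, its equilibria are nondegenerate and, by properness, finite in number. All its connecting orbits are then of type I.

Fix a chart of type I. The zeros of $\cE$ at which the full differential $D\cE$ is onto form a smooth manifold. Its projection to $X$ is Fredholm, and the regular points of this projection are exactly the zeros at which $\cL$ is onto. Its critical values form a meagre set.

At any other zero, Lemma \ref{lem:coker} gives a nonzero $\psi\in\cX_{2\beta}$ with $\cL^*\psi=0$ which annihilates the range of $D_g\cE$. Since $D\Gamma(g)q$ is bounded and $\psi$ decays exponentially, we can integrate by parts in \eqref{DE} and find
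\begin{equation}\label{melnikov}
\Bigl\langle\int_\R\psi\,ds,\,q\Bigr\rangle=0\qquad\text{for all }q\in T_g\cP.
\end{equation}
Here $T_g\cP=X$, so $(\gamma,\psi)$ is an obstruction. By Proposition \ref{prop:obs}, this occurs only for a meagre set of $g$. As there are countably many charts, the theorem follows.
\end{proof}

\subsection{Time-dependent loads}

A path of loads cannot avoid folds. We show that the worse degeneracies which matter for \eqref{flow} have codimension two.

\begin{prop}\label{prop:two}
Each of the following properties defines a set of $g\in X$ of codimension at least $2$:
\begin{enumerate}
\item[\rm(i)] there is an orbit of type II with $i(e_+)\ge1$;
\item[\rm(ii)] there are two distinct folds;
\item[\rm(iii)] there is an equilibrium $e$ with $\dim\ker L_e=1$ and $c(e)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix a chart of type II with $i(e_+)\ge1$. The zeros of $\cE$ at which $D\cE$ is onto form a $C^1$ manifold. Its projection to $\cP$ has the same index as $\cL$, namely $-i(e_+)$. So its projection to $X$ has index $-i(e_+)-1\le-2$. At any other zero we obtain \eqref{melnikov} as before, and now $T_g\cP=\varphi(g)^\perp$. Hence $\psi(*):=-\int_\R\psi\,ds$ lies in $\ker L_{e_-}$. This defines an obstruction of type II, and Proposition \ref{prop:obs} applies.

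(ii) Countably many fold hypersurfaces account for all folds. If the kernels of the two folds differ, the corresponding hypersurfaces meet transversally at $g$, in a manifold of codimension $2$. If both kernels are spanned by $\varphi$, then $\psi=(\varphi,-\varphi)$ defines an obstruction of type III.

(iii) For $e$ near such an equilibrium, $L_e$ has a simple eigenvalue $\mu(e)$ close to zero, with unit eigenfunction $\varphi=\varphi(e)$. Let $R_e:X\to D$ be the inverse of $L_e-\mu(e)$ on $\varphi^\perp$, extended by $R_e\varphi=0$. We define $c(e)$ by the same formula as before. These objects depend smoothly on $e$, and we must examine the image under $A$ of $\{\mu=c=0\}$. Where $D\mu$ and $Dc$ are independent, this set is a submanifold of codimension $2$, on which $A$ has index $-2$.

First order perturbation theory gives
\[
D\mu(e)v=\int_\Omega D^3W(e)[\varphi,\varphi,v]\,dx,\qquad D\varphi(e)v=-R_eD^3W(e)[\varphi,v,\cdot\,].
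\]
At the remaining points, either $D\mu=0$ or $Dc=\alpha D\mu$ for some $\alpha\in\R$. These identities read, respectively,
\[
D^3W(e)[\varphi,\varphi,\cdot\,]=0\qquad\text{and}\qquad D^4W(e)[\varphi,\varphi,\varphi,\cdot\,]+D^3W(e)[\varphi,z,\cdot\,]=0\quad\text{in }\Omega,
\]
where $z=z(e,\alpha)=-3R_eD^3W(e)[\varphi,\varphi,\cdot\,]-\alpha\varphi$. Each has the form $Q(e(x),\varphi(x),z(x))=0$, with the vector-valued polynomial
\[
Q(u,a,b)=\nabla\partial_a^2W(u)\qquad\text{or}\qquad Q(u,a,b)=\nabla\partial_a^3W(u)+\nabla\partial_a\partial_bW(u).
\]
If $a\ne0$, then $Q(\cdot,a,b)$ is not the zero polynomial. In the first case, and in the second with $b\ne0$, its part of degree $N-3$ is nonzero by Lemma \ref{lem:span}. In the second case with $b=0$, use $N\ge4$ and $\partial_a^NW=N!\,W_N(a)>0$.

Consequently, some $u$-derivative of $Q$ does not vanish identically along $(e,\varphi,z)$. By considering one of least order, we find a scalar polynomial $Q'$, equal to a component of $Q$ or to one of its $u$-derivatives, such that
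\[
\cM(e,\alpha):=Q'(e,\varphi,z)\equiv0,\qquad\nabla_uQ'(e,\varphi,z)\not\equiv0.
\]
Multiplication by a function in $L^2$ is bounded from $D$ to $X$. Hence the derivatives of $\varphi$ and $z$ in a direction $v\in D$ are bounded in $D$ by $C\|v\|$. So $D_e\cM$ extends to $X$ as the sum of a nonzero multiplication operator and a compact operator, and it has infinite rank. We conclude by Lemma \ref{lem:rank}, with $y=(e,\alpha)$ and $\cF=A(e)-g$. Only finitely many $Q'$ and countably many neighborhoods are involved.
\end{proof}

\begin{defn}
We call $g\in X$ \emph{simple} if it has at most one degenerate equilibrium, this equilibrium is a fold, and, when the fold is semistable, its outgoing orbit converges to a stable equilibrium. A load $\ell\in C^1([0,T];X)$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $\ell(t)$ is simple for every $t\in[0,T]$;
\item[(R2)] $\langle\dot\ell(t),\varphi\rangle\ne0$ whenever $\ell(t)$ has a fold, with kernel spanned by $\varphi$;
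\item[(R3)] all equilibria for $\ell(0)$ and $\ell(T)$ are nondegenerate.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:loads}
Assume {\bf(W0)}--{\bf(W2)}. The regular loads form an open and dense subset of $C^1([0,T];X)$. For every $\ell\in C^2([0,T];X)$, the load $\ell+p$ is regular for an open and dense set of $p\in X$. A regular load has degenerate equilibria at only finitely many times.
\end{thm}

\begin{proof}
Let $g$ be simple. By properness, the equilibria for nearby $g'$ are close to those for $g$. Nondegenerate equilibria persist, and (E3) describes those near the fold, if there is one. The outgoing orbit depends continuously on $g'\in\cP$, and a stable equilibrium attracts a neighborhood of uniform size. So the simple $g$ form an open set, in which those having a fold form a relatively closed hypersurface. A regular load is a path in this open set, transversal to the hypersurface, with endpoints outside it. This proves openness and the last assertion.

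Let now $\ell$ be of class $C^2$. For a residual set of $p$, the vectors $\ell(0)+p$ and $\ell(T)+p$ are regular values of $A$, which is (R3), and $p$ is a regular value of the index one map $(t,e)\mapsto A(e)-\ell(t)$. The latter means that $\operatorname{ran}L_e+\R\dot\ell(t)=X$ at every equilibrium for $\ell(t)+p$. Thus each degenerate equilibrium has a one dimensional kernel, and (R2) holds.

By \eqref{avoid}, we may also assume that $\ell+p$ misses the three sets of Proposition \ref{prop:two}. At each time there is then at most one degenerate equilibrium, and it is a fold. The equilibria are isolated, so the outgoing orbit of a semistable fold converges to another equilibrium, which is nondegenerate. By (i) of that proposition, it is stable. This gives (R1). Density in $C^1$ follows from the density of $C^2$ loads.
\end{proof}

\section{The minimizing movement scheme and its limit}\label{sec:conv}

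Fix $\ell\in C^1([0,T];X)$ and $u^0\in D$. We write $\lambda=\eps/\tau$ and always assume $\eps\le1$ and $\lambda\ge\max\{2\Lambda,1\}$. Constants do not depend on $\eps$ or $\tau$. The map $\lambda\,{\rm Id}+A:D\to X$ is a proper local diffeomorphism, hence onto, and the functional in \eqref{scheme} is strictly convex. So $u^k$ is the unique solution in $D$ of
\begin{equation}\label{EL}
\lambda(u^k-u^{k-1})+\xi^k=0,\qquad\xi^k:=A(u^k)-\ell(t^k).
\end{equation}
We set $u_{\eps,\tau}(t)=u^{\lfloor t/\tau\rfloor}$.

\subsection{Compactness and stability}

\begin{lem}\label{lem:bounds}
We have $\sum_{k\ge1}\tau\|\xi^k\|^2\le C\eps$ and $\|\xi^k\|+\|u^k\|_D\le C$ for all $k$.
\end{lem}

\begin{proof}
Comparing $u^k$ with $u^{k-1}$ in \eqref{scheme} gives
\[
F(t^k,u^k)+\frac1{2\lambda}\|\xi^k\|^2\le F(t^{k-1},u^{k-1})+C\tau\|u^{k-1}\|.
\]
Since $\|v\|\le F(t,v)+C$, the discrete Gronwall lemma yields $\sum_k\|\xi^k\|^2\le C\lambda$, which is the first bound. In particular, among any $\lceil\lambda\rceil$ consecutive indices there is one with $\|\xi^k\|\le C$. From \eqref{mono} and \eqref{EL} we also get
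\[
(1-\Lambda/\lambda)\|\xi^k\|\le\|\xi^{k-1}\|+C\tau.
\]
Iterating this at most $\lceil\lambda\rceil$ times, from such an index or from $k=0$, bounds every $\|\xi^k\|$. The bound in $D$ follows from \eqref{mono}.
\end{proof}

Thus $u_{\eps,\tau}$ is bounded in $D$ and $\|u_{\eps,\tau}(t)-u_{\eps,\tau}(t')\|\le C(|t-t'|+\tau)/\eps$. The Arzel\`a--Ascoli theorem and the compact embedding $D\subset C^0(\overline\Omega;\R^m)$ allow us to pass to the limit in \eqref{EL}, in two ways.
\begin{enumerate}
\item[(C1)] For fixed $\eps$ and $\tau\to0$, $u_{\eps,\tau}$ converges uniformly in $X$ to the solution $u_\eps$ of \eqref{flow}.
\item[(C2)] Let $\eps_n\to0$, $\lambda_n\to\infty$ and $t_n\to t$. Then a subsequence of $s\mapsto u_{\eps_n,\tau_n}(t_n+\eps_ns)$ converges in $X$, locally uniformly on the limit of the rescaled time intervals, to a solution of \eqref{frozen} with $g=\ell(t)$ which is bounded in $D$.
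\end{enumerate}
In both cases, a solution which is bounded in $D$ and Lipschitz in $X$ is determined by its initial value, by \eqref{mono}.

\begin{lem}\label{lem:trap}
Let $\bar u\in C^1([a,b];D)$, where $\bar u(t)$ is a stable equilibrium for $\ell(t)$. There are $r,\kappa,C>0$ such that the following holds for small $\eps$. If $\|u^j-\bar u(t^j)\|\le r$ for some $t^j\in[a,b]$, then
\[
\|u^k-\bar u(t^k)\|\le re^{-\kappa(t^k-t^j)/\eps}+C\eps\qquad\text{for }t^j\le t^k\le b.
\]
\end{lem}

\begin{proof}
Let $z^k=u^k-\bar u(t^k)$. Testing \eqref{EL} with $z^k$ gives
\[
\lambda\|z^k\|^2+\langle A(u^k)-A(\bar u(t^k)),z^k\rangle\le\lambda(\|z^{k-1}\|+C\tau)\|z^k\|.
\]
By \eqref{mono}, $\|z^{k-1}\|\le2r$ implies $\|z^k\|\le5r$ when $\eps$ is small. Since $z^k$ is bounded in $D$, it is then small in $C^0(\overline\Omega)$ if $r$ is small. By stability, the scalar product above is at least $2\kappa\|z^k\|^2$ for some $\kappa\in(0,1/2]$, and so
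\[
\|z^k\|\le(1+2\kappa/\lambda)^{-1}(\|z^{k-1}\|+C\tau).
\]
Induction gives both the stated bound and $\|z^k\|\le2r$.
\end{proof}

We call $r$ a \emph{trapping radius} of the branch. The next lemma describes a jump. Its point is that the threshold $\lambda_1$ does not depend on $\eps$.

\begin{lem}\label{lem:jump}
Let $t_*\in(0,T)$, and let $e$ be a semistable fold for $\ell(t_*)$ whose outgoing orbit $\gamma$ converges to a stable equilibrium $e_+$. Let $\bar u$ be the branch through $(t_*,e_+)$ on a compact neighborhood of $t_*$, with trapping radius $r$. Let $R>0$ be such that $e$ is the only equilibrium for $\ell(t_*)$ in $\{v:\|v-e\|\le R\}$.

Then there are $S,\eta,\lambda_1>0$ with the following property. Suppose that $\eps\le\eta$, $\lambda\ge\lambda_1$, $\|u^i-e\|\le\eta$, that $j$ is the first index after $i$ with $\|u^j-e\|>R$, and that $t^i,t^j\in[t_*-\eta,t_*+\eta]$. Then $\|u^k-\bar u(t^k)\|\le r$ for $k=j+\lceil\lambda S\rceil$.
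\end{lem}

\begin{proof}
The times $s_0$ with $\|\gamma(s_0)-e\|=R$ form a compact set. Choose $S$ so that $\|\gamma(s_0+S)-e_+\|<r$ for all of them. Suppose that the assertion fails for $\eta=1/n$ and $\lambda_1=n$, for all large $n$, and apply (C2) at the corresponding times $t^j$. Since each step has length at most $C/\lambda$, the limit $\tilde\gamma$ satisfies $\|\tilde\gamma(0)-e\|=R$.

We have $(t^j-t^i)/\eps\to\infty$. Otherwise $\tilde\gamma$ would equal $e$ at some $s\le0$, and hence at $s=0$. Therefore $\|\tilde\gamma(s)-e\|\le R$ for all $s\le0$, and (E1) shows that $\tilde\gamma(s)\to e$ in $D$ as $s\to-\infty$. By Lemma \ref{lem:out}, $\tilde\gamma$ is a time shift of $\gamma$. Thus $\|\tilde\gamma(S)-e_+\|<r$, which contradicts the failure of the assertion for large $n$.
\end{proof}

\subsection{The selected evolution}

As in \cite{AR,SS}, the cost of a transition at time $t$ is
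\[
\mathsf c_t(e,e')=\inf\int_\R\|y'(s)\|\,\|A(y(s))-\ell(t)\|\,ds,
\]
where we take the infimum over the $C^1$ curves $y:\R\to D$ tending to $e$ at $-\infty$ and to $e'$ at $+\infty$. By the chain rule, $\mathsf c_t(e,e')\ge F(t,e)-F(t,e')$, with equality if a connecting orbit leads from $e$ to $e'$. When the equilibria are isolated, the optimal transitions of \cite{AR,ARS26} are finite chains of connecting orbits. We include this description in the definition.

\begin{defn}
A curve $v:[0,T]\to X$ is a \emph{Balanced Viscosity solution} with initial datum $u^0$ if the following hold.
\begin{enumerate}
\item[(1)] The one-sided limits $v_\pm(t)$ exist and are equilibria for $\ell(t)$. At the endpoints we consider only $v_+(0)$ and $v_-(T)$.
\item[(2)] For $0<t<T$, a finite, possibly empty, chain of connecting orbits for $\ell(t)$ leads from $v_-(t)$ to $v_+(t)$. At $t=0$, such a chain leads from the limit of the frozen flow issuing from $u^0$ to $v_+(0)$.
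\item[(3)] For $0<s\le t<T$,
\[
F(t,v_+(t))+\sum_{r\in[s,t]}\mathsf c_r(v_-(r),v_+(r))=F(s,v_-(s))-\int_s^t\langle\dot\ell(r),v(r)\rangle\,dr.
\]
\end{enumerate}
Curves with the same one-sided limits are identified.
\end{defn}

Together with Theorem \ref{thm:loads}, the following is our second main result.

\begin{thm}\label{thm:main}
Assume {\bf(W0)}--{\bf(W2)}, and let $\ell$ be a regular load. Let $\mathcal U$ be the set of $u^0\in D$ from which the frozen flow with $g=\ell(0)$ converges to a stable equilibrium. Then $\mathcal U$ is open and dense in $D$, and the following hold for every $u^0\in\mathcal U$.
\begin{enumerate}
\item[\rm(i)] \emph{(Uniqueness)} There is exactly one Balanced Viscosity solution $u$ with initial datum $u^0$.
\item[\rm(ii)] \emph{(Stability)} Its jump set $J\subset(0,T)$ is finite. Outside $J$, the curve $u$ is of class $C^1$ in $D$ and $u(t)$ is a nondegenerate local minimizer of $F(t,\cdot)$. For $t\in J$, $u_-(t)$ is a semistable fold and $u_+(t)$ is the limit of its outgoing orbit.
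\item[\rm(iii)] \emph{(Convergence)} There is $\lambda_*<\infty$ such that, for every compact $K\subset(0,T]\setminus J$,
\[
\sup_{t\in K}\bigl(\|u_\eps(t)-u(t)\|+\|u_{\eps,\tau}(t)-u(t)\|\bigr)\le C_K\,\eps
\]
for all $0<\eps\le1$ and $0<\tau\le\eps/\lambda_*$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\mathcal U$ is a union of basins of attraction, hence open. By (R3), its complement is the union of the stable sets of finitely many unstable nondegenerate equilibria. Backward uniqueness for the adjoint equation shows that the linearized flow has dense range. So each of these sets is a countable union of submanifolds of positive codimension \cite[Section 6.1]{He81}, and $\mathcal U$ is dense.

{\bf Step 1: construction.} Let $u(0)$ be the stable equilibrium reached from $u^0$, and continue it to a maximal branch of stable equilibria. Suppose that this branch is defined only on $[0,t_1)$, with $t_1\le T$. By properness it has limit points in $D$ as $t\uparrow t_1$. They are equilibria $e$ with $L_e\ge0$, and they are degenerate by maximality. By (R1) and (R3), $t_1<T$ and the branch converges to a semistable fold $e$. By (R2) and (E3), there are no equilibria near $e$ for $t>t_1$ close to $t_1$.

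Let $u_+(t_1)$ be the limit of the outgoing orbit. It is stable by (R1), so we can start again from it. The jump times increase strictly and lie in a finite set, by Theorem \ref{thm:loads}, so the construction reaches $T$. The resulting curve has the properties in (ii). It is a Balanced Viscosity solution, because $\frac{d}{dt}F(t,u(t))=-\langle\dot\ell(t),u(t)\rangle$ on each branch and each jump follows a connecting orbit.

{\bf Step 2: uniqueness.} Let $v$ be a Balanced Viscosity solution. No connecting orbit starts at a stable equilibrium, so $v_+(0)=u(0)$. Suppose that $v_+(t)=u_+(t)$ for some $t<T$. At slightly later times, $v_\pm$ are equilibria close to $u_+(t)$ in $X$, hence in $D$ by properness. Since $u_+(t)$ is nondegenerate, they lie on the branch through it.

Suppose next that $v_-(t)=u_-(t)$ for some $t\in(0,T)$. If $t\notin J$, this point is stable and the chain is empty. If $t\in J$, the chain cannot be empty, since no equilibria remain near the fold after time $t$. It must begin with the outgoing orbit, and it stops at the stable limit of that orbit. In both cases $v_+(t)=u_+(t)$. These two observations show that the supremum of the times up to which $v$ and $u$ agree is $T$.

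{\bf Step 3: convergence.} Let $r$ be a trapping radius for the first branch near $t=0$. Choose $S$ so that, at time $S$, the frozen flow from $u^0$ is at distance less than $r$ from $u(0)$. By (C2), there is $\lambda_0$ such that $\|u^k-u(t^k)\|\le r$ for $k=\lceil\lambda S\rceil$, whenever $\lambda\ge\lambda_0$ and $\eps$ is small. Apply Lemma \ref{lem:trap} near $t=0$, and then on any compact subinterval of $(0,t_1)$, where $t_1$ is the first jump time, or of $(0,T]$ if there is no jump. On this subinterval we obtain $\|u_{\eps,\tau}-u\|\le C\eps$.

Let $e=u_-(t_1)$, and take $R,S,\eta,\lambda_1$ from Lemma \ref{lem:jump}. After reducing $\eta$, we may assume that the ball $\{\|v-e\|\le R\}$ contains no equilibrium for $t_1<t\le t_1+\eta$. Let $\lambda\ge\max\{\lambda_0,\lambda_1\}$ and fix $\delta\in(0,\eta)$. Since $u(t)\to e$ as $t\uparrow t_1$, for small $\eps$ there is $t^i\in(t_1-\delta,t_1)$ with $\|u^i-e\|\le\eta$.

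By properness, $\|A(v)-\ell(t)\|$ has a positive lower bound for $v\in D$ in the ball and $t\in[t_1+\delta/2,t_1+\delta]$. The first bound of Lemma \ref{lem:bounds} therefore forces the discrete solution to leave the ball by time $t_1+\delta$, if $\eps$ is small. By Lemma \ref{lem:jump}, it comes within the trapping radius of the next branch by time $t_1+\delta+\eps S+\tau$. Since $\delta$ is arbitrary, Lemma \ref{lem:trap} gives the bound $C\eps$ on each compact interval between $t_1$ and the next jump time, or up to $T$ if there is none.

We repeat this argument at the finitely many jump times, and let $\lambda_*$ be the largest of the thresholds. This proves the estimate for $u_{\eps,\tau}$ when $\eps\le\eps_K$, where $\eps_K$ does not depend on $\lambda\ge\lambda_*$. For $\eps_K<\eps\le1$ it follows from Lemma \ref{lem:bounds}, after enlarging $C_K$. The estimate for $u_\eps$ is obtained by letting $\tau\to0$ and using (C1).
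\end{proof}

\end{document}
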